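\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}

\title{Newton polytopes and witness sets via a single estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hauenstein and Sottile showed how to find the vertices of the Newton polytope of a
polynomial, either from its values or from witness sets of its hypersurface.
We derive their three theorems from one inequality for homogeneous polynomials.
Their theorems on convergent and on divergent witness points become one statement,
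with better constants and with no hypotheses on paths.
The same inequality gives an explicit time after which the witness points determine
the vertex.
Their theorem on evaluation needs a lower bound on a coefficient, which we supply.
\end{abstract}

\maketitle

\section*{Introduction}

A vertex of the Newton polytope of a polynomial $f$ is the exponent of a term that
dominates the others once the variables are suitably rescaled. Vertices may therefore
be detected without expanding $f$ into monomials. Hauenstein and Sottile~\cite{HS} made
two algorithms out of this. One reads a vertex from the size of a single value of $f$.
The other intersects the hypersurface $f=0$ with a moving line, and counts the
intersection points that approach each coordinate hyperplane and those that escape to
infinity. Their main results are an error bound for the first algorithm
\cite[Theorem~4]{HS} and rates of convergence and of divergence for the second
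\cite[Theorems~8 and~9]{HS}. (We use the numbering of the arXiv version of October 2012.)

In~\cite{HS} these three theorems have three separate proofs, each comparing the
dominant term with the rest by the triangle inequality. Brysiewicz~\cite{Bry,BryThesis}
implemented the second algorithm and extended it to faces of positive dimension. His
proof of the rate of convergence~\cite[Theorem~2]{Bry} follows that of
\cite[Theorem~8]{HS}. He also noted that the number of divergent points is the exponent
of the homogenizing variable~\cite[\S 3.1]{Bry}. Arguments with a dominant term go back to
the root bounds of Cauchy and Pellet, and they are standard in the study of
amoebas~\cite{AKNR,Pur}.

We also use the triangle inequality, but we first homogenize and split off the one
coordinate that may be small. All monomials then have the same degree $d$, and the
coordinates that remain have comparable size, say within a factor $K$. Every ratio of
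monomials in them is at most $K^d$, and no further estimate is needed. In particular,
divergence needs no argument of its own, as infinity is one more coordinate hyperplane.
The proof does not use irreducibility of $f$, transversality of the line, branches of
solutions, or knowledge of their limits.

Section~\ref{S:estimate} fixes notation and proves the inequality.
Section~\ref{S:eval} applies it to evaluation. There we show that
\cite[Theorem~4]{HS} is false as printed, and we prove two corrected forms.
Section~\ref{S:witness}, which does not depend on Section~\ref{S:eval}, contains the
main result, Theorem~\ref{T:main}. It implies \cite[Theorems~8 and~9]{HS} as stated.

\section{Polynomials and dominant terms}\label{S:estimate}

Throughout, $f$ is a polynomial of degree $d\geq 1$ with support $\sA\subset\bN^n$,
\[
  f\ =\ \sum_{\alpha\in\sA}c_\alpha x^\alpha\,,\qquad c_\alpha\in\bC^\times\,.
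\]
Its \emph{Newton polytope} is the convex hull of $\sA$. We fix a vector $w\in\bR^n$ that
\emph{exposes a vertex} $\beta$, which means that $w\cdot\alpha<w\cdot\beta$ for all
$\alpha\in\sA\smallsetminus\{\beta\}$. For $t>0$, write $t^w=(t^{w_1},\dotsc,t^{w_n})$,
and let $t^w.x$ be the coordinatewise product. The size of the other terms relative to
the dominant one is measured by
\[
  E(t)\ :=\ \sum_{\alpha\in\sA\smallsetminus\{\beta\}}
     \frac{|c_\alpha|}{|c_\beta|}\,t^{w\cdot(\alpha-\beta)}\,.
\]

For $\alpha\in\sA$, set $\alpha_0:=d-|\alpha|$, where $|\alpha|=\alpha_1+\dotsb+\alpha_n$.
For $z=(z_0,\dotsc,z_n)$, let $z^\alpha:=z_0^{\alpha_0}\dotsb z_n^{\alpha_n}$, with
$0^0=1$. Then $F(z):=\sum_\alpha c_\alpha z^\alpha$ is the homogenization of $f$. The
rescaling $z\mapsto t^w.z$ leaves $z_0$ unchanged.

\begin{lemma}\label{L:key}
 Let $y\in\bC^{n+1}$ satisfy $0<m\leq|y_j|\leq M$ for $j=0,\dotsc,n$. Let $z$ be obtained
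 from $y$ by multiplying one coordinate $y_i$ by a number $u$ with $|u|\leq 1$. Then, for
 all $t>0$,
 \[
   \left|\frac{F(t^w.z)}{c_\beta\,t^{w\cdot\beta}\,y^\beta}\ -\ u^{\beta_i}\right|
   \ \leq\ \Bigl(\frac{M}{m}\Bigr)^d E(t)\,.
 \]
\end{lemma}

\begin{proof}
 Since $z^\alpha=y^\alpha u^{\alpha_i}$, the difference on the left is
 \begin{equation}\label{Eq:sum}
   \sum_{\alpha\in\sA\smallsetminus\{\beta\}}
     \frac{c_\alpha}{c_\beta}\,t^{w\cdot(\alpha-\beta)}\,
     \frac{y^\alpha}{y^\beta}\,u^{\alpha_i}\,.
 \end{equation}
 All monomials have degree $d$, so $|y^\alpha|\leq M^d$ and $|y^\beta|\geq m^d$.
\end{proof}

\section{Vertices via evaluation}\label{S:eval}

We first use Lemma~\ref{L:key} at the point $(1,\dotsc,1)$.

\begin{theorem}\label{T:eval}
 Let $\delta,\lambda\geq 1$ satisfy $\log|c_\alpha|\leq\delta$ and
 $\log|c_\alpha|\leq\lambda+\log|c_{\alpha'}|$ for all $\alpha,\alpha'\in\sA$. Let
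 $\sB\subset\bN^n$ be a finite set containing $\sA$, and let $\sigma>0$ satisfy
 $|w\cdot\alpha-w\cdot\alpha'|\geq\sigma$ for all distinct $\alpha,\alpha'\in\sB$, so that
 $w$ exposes a vertex $\beta$. Set $\Lambda:=\max\{\lambda,\delta+e^{-1}\}$, and suppose
 that $\log t>2\Lambda/\sigma$.
 \begin{enumerate}
  \item If $\log|c_\beta|\geq e^{-1}-\Lambda$, then $\beta$ is the only point of $\sB$ with
   \[
     \left|w\cdot\beta-\frac{\log|f(t^w)|}{\log t}\right|\ <\ \frac{\sigma}{2}\,.
   \]
  \item With no further assumption, $\beta$ is the only point of $\sB$ with
   \[
     \left|w\cdot\beta-\frac{\log|f(t^{2w})/f(t^w)|}{\log t}\right|\ <\ \frac{\sigma}{2}\,.
   \]
 \end{enumerate}
 Both statements also hold for $-w$ and the vertex that it exposes.
\end{theorem}

\begin{remark}
 Theorem~4 of~\cite{HS} asserts the conclusion of~(1) without the lower bound on
 $|c_\beta|$, provided that also $\log t>(\lambda+\log|\sB|+1)/\sigma$. Some lower bound is
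 necessary. Take $f=e^{-4}x$, $\sB=\{0,1\}$, $w=\sigma=\delta=\lambda=1$, and $t=e^4$. All
 hypotheses of that theorem hold, but $f(t^w)=1$, so the test selects $0$ and not the
 vertex $1$.

 The proof in~\cite{HS} uses the inequality $\log|c_\beta|\geq\delta-\lambda$, which is
 valid when $\delta=\max_\alpha\log|c_\alpha|$. It implies the assumption in~(1), since
 $\delta-\lambda\geq 1-\Lambda$. Thus~(1) contains what is proved there, and it removes the
 dependence on $|\sB|$. The assumption also holds whenever $f$ has integer coefficients.
 Part~(2) finds the vertex under the printed hypotheses alone, at the cost of a second
 evaluation.\hfill\qed
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{T:eval}$]
 Set $h:=\frac{1}{2}\sigma\log t$, so that $h>\Lambda>\frac43$. The $k$th smallest of the
 numbers $w\cdot(\beta-\alpha)$, for $\alpha\in\sA\smallsetminus\{\beta\}$, is at least
 $k\sigma$. As in Cauchy's root bound, we sum a geometric series,
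 \[
   E(t)\ \leq\ e^{h}\sum_{k\geq 1}e^{-2kh}\ =\ \frac{1}{2\sinh h}
   \ <\ \frac{1}{2h+h^3/3}\ <\ \frac{3}{10}\,.
 \]
 By Lemma~\ref{L:key} with $y=(1,\dotsc,1)$ and $u=1$, the ratio
 $f(t^w)/(c_\beta t^{w\cdot\beta})$ is within $\frac{3}{10}$ of $1$. Since
 $\log\frac{10}{7}<e^{-1}$,
 \begin{equation}\label{Eq:log}
   \bigl|\,\log|f(t^w)|-(w\cdot\beta)\log t-\log|c_\beta|\,\bigr|\ <\ e^{-1}\,.
 \end{equation}
 In~(1) we have $\bigl|\log|c_\beta|\bigr|\leq\Lambda-e^{-1}$, so $\log|f(t^w)|$ differs
 from $(w\cdot\beta)\log t$ by less than $h$. For~(2), apply~\eqref{Eq:log} to $t^2$ and to
 $t$ and subtract, which cancels $\log|c_\beta|$ and leaves an error below $2e^{-1}<h$.
 Dividing by $\log t$ gives both inequalities. The definition of $\sigma$ gives
 uniqueness, and it is unchanged when $w$ is replaced by $-w$.
\end{proof}

\section{Vertices via witness sets}\label{S:witness}

Let $a\in(\bC^\times)^n$ and $b\in\bC^n$ be such that the numbers $p_i:=b_i/a_i$ are
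distinct, and set
\[
   g(s,t)\ :=\ f\bigl(t^w.(sa-b)\bigr)\,.
\]
The zeroes of $g(\cdot,t)$ are the parameters at which a line meets the hypersurface
$f=0$. For a general line, these intersection points form a \emph{witness set}, and they
can be tracked numerically as $t$ grows.

We keep the constants of~\cite{HS}. Let $d_w>0$ satisfy
$w\cdot\alpha\leq w\cdot\beta-d_w$ for all $\alpha\in\sA\smallsetminus\{\beta\}$, and let
$C:=\max_\alpha|c_\alpha|/|c_\beta|$. Then
\begin{equation}\label{Eq:E}
   E(t)\ \leq\ C\,|\sA|\,t^{-d_w}\qquad\text{for }t\geq 1\,.
\end{equation}
Let $a_{\min}$ and $a_{\max}$ be the least and the greatest of $1,|a_1|,\dotsc,|a_n|$, and
let $b_{\max}$ be the greatest of $1,|b_1|,\dotsc,|b_n|$. For $i=1,\dotsc,n$, set
\[
  \gamma_i:=\min\bigl\{a_{\min},\ \tfrac12|p_i-p_j|\,:\,j\neq i\bigr\}\,,\qquad
  \Gamma_i:=\max\bigl\{\tfrac{2}{a_{\max}},\ |p_i-p_j|\,:\,j\neq i\bigr\}\,.
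\]

The line meets the $n+1$ coordinate hyperplanes of projective space at
$s=\infty,p_1,\dotsc,p_n$. Each of these points has a local coordinate $u_i$, a radius
$r_i\leq 1$, and a constant $K_i\geq 1$:
\begin{align*}
  u_0&:=\frac{1}{s}\,, & r_0&:=\frac{a_{\min}}{2b_{\max}}\,, &
     K_0&:=1+\frac{2a_{\max}}{a_{\min}}\,,\\
  u_i&:=\frac{s-p_i}{\gamma_i}\,, & r_i&:=1\,, &
     K_i&:=\frac{a_{\max}}{a_{\min}}\Bigl(1+\frac{\Gamma_i}{\gamma_i}\Bigr)
     \qquad(i\geq 1)\,.
\end{align*}
Let $D_i$ be the closed disc $|u_i|\leq r_i$ in the Riemann sphere, and recall that
$\beta_0=d-|\beta|$.

\begin{theorem}\label{T:main}
 Let $t>0$ and $0\leq i\leq n$. Every zero $s\in D_i$ of $g(\cdot,t)$ satisfies
 \begin{equation}\label{Eq:main}
    |u_i(s)|^{\beta_i}\ \leq\ C\,|\sA|\,K_i^d\,t^{-d_w}\,.
 \end{equation}
\end{theorem}

For $i\geq 1$, as $\gamma_i\leq 1$, this shows that a zero with $|s-p_i|\leq\gamma_i$
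satisfies
\[
   |s-p_i|^{\beta_i}\ \leq\ t^{-d_w}\,C\,|\sA|
   \left(\frac{a_{\max}}{a_{\min}}\Bigl(1+\frac{\Gamma_i}{\gamma_i}\Bigr)\right)^d.
\]
For $i=0$, as $K_0<2(a_{\max}+a_{\min})/a_{\min}$, it shows that a zero with
$|s|\geq 2b_{\max}/a_{\min}$ satisfies
\[
   |s|^{d-|\beta|}\ \geq\ \frac{t^{d_w}}{C\,|\sA|}
   \left(\frac{a_{\min}}{2(a_{\max}+a_{\min})}\right)^d.
\]
Theorems~8 and~9 of~\cite{HS} are these two statements for the points $s=s(t)$ of a path
of zeroes that tends to $p_i$ or to $\infty$.

The zeroes can be counted by the same estimate. We count with multiplicity, and we give
$\infty$ the multiplicity $d-\deg_s g$, so that there are $d$ zeroes in all.

\begin{corollary}\label{C:count}
 Suppose that $t^{d_w}>C\,|\sA|\,(K_i/r_i)^d$ for $i=0,\dotsc,n$. Then each $D_i$ contains
 exactly $\beta_i$ zeroes of $g(\cdot,t)$, and there are no other zeroes.
\end{corollary}

\begin{remark}
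 Given upper bounds for $C$ and $|\sA|$ and a lower bound for $d_w$, one tracks the
 witness set to a single value of $t$ as in Corollary~\ref{C:count} and counts the points
 in each disc. The counts are the coordinates of $\beta$. By Theorem~\ref{T:main}, the
 zeroes in each disc tend to its center as $t\to\infty$. This recovers the case of a
 vertex in \cite[Lemma~7]{HS}.\hfill\qed
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
 If $t<1$, then the right side of~\eqref{Eq:main} exceeds $1$ and the left side does not.
 So let $t\geq 1$, $s\in D_i$, and $u:=u_i(s)$. We choose $y$ in Lemma~\ref{L:key} so that
 $M/m=K_i$ and $z$ is a multiple of $(1,sa-b)$.

 For $i=0$, take $y:=(1,\,a-ub)$, so that $z=s^{-1}(1,sa-b)$. As $|ub_j|\leq a_{\min}/2$,
 every $|y_j|$ lies between $m=a_{\min}/2$ and $M=a_{\max}+a_{\min}/2$.

 For $i\geq 1$, take $y_0:=1$, $y_i:=a_i\gamma_i$, and $y_j:=a_j(s-p_j)$ for the other $j$,
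 so that $z=(1,sa-b)$. For those $j$, the distance $|s-p_j|$ is within $\gamma_i$ of
 $|p_i-p_j|\in[2\gamma_i,\Gamma_i]$. Hence every $|y_j|$ lies between
 $m=a_{\min}\gamma_i\leq 1$ and $M=a_{\max}(\gamma_i+\Gamma_i)\geq 2$.

 Write $\varphi(u):=F(t^w.z)/(c_\beta t^{w\cdot\beta}y^\beta)$. Lemma~\ref{L:key}
 and~\eqref{Eq:E} give
 \begin{equation}\label{Eq:phi}
    |\varphi(u)-u^{\beta_i}|\ \leq\ C\,|\sA|\,K_i^d\,t^{-d_w}
    \qquad\text{for }|u|\leq r_i\,.
 \end{equation}
 At a zero of $g(\cdot,t)$ we have $\varphi(u)=0$, and this is~\eqref{Eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{C:count}$]
 The hypothesis forces $t>1$, and it makes the right side of~\eqref{Eq:phi} less than
 $r_i^d\leq r_i^{\beta_i}$. The function $\varphi$ is holomorphic on the closed disc
 $|u|\leq r_i$, where no $y_j$ vanishes. Up to a nowhere vanishing factor it equals
 $g(s,t)$ if $i\geq 1$, and $u^d g(1/u,t)$ if $i=0$. On the boundary circle,
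 $|\varphi(u)-u^{\beta_i}|<|u^{\beta_i}|$. By Rouch\'e's theorem, $\varphi$ has exactly
 $\beta_i$ zeroes inside the circle, and it has none on it.

 The discs have disjoint interiors, because $\gamma_i+\gamma_j\leq|p_i-p_j|$ and
 $|p_i|+\gamma_i\leq 2b_{\max}/a_{\min}$ for distinct $i,j\geq 1$. Since
 $\beta_0+\dotsb+\beta_n=d$, we have found all the zeroes.
\end{proof}

\begin{remark}\label{R:rate}
 Keeping the terms of~\eqref{Eq:sum} apart can improve the exponent. Suppose that the
 right side of~\eqref{Eq:main} is less than $1$, so that $t>1$, and let $s\in D_i$ be a
 zero with $u=u_i(s)\neq 0$. The sum~\eqref{Eq:sum} equals $-u^{\beta_i}$, so one of its
 terms has modulus at least $|u|^{\beta_i}/|\sA|$. For this term,
 \[
    |u|^{\beta_i-\alpha_i}\ \leq\ C\,|\sA|\,K_i^d\,t^{-w\cdot(\beta-\alpha)}\ <\ 1\,.
 \]
 As $|u|\leq 1$, we must have $\alpha_i<\beta_i$. Taking roots gives
 \[
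    |u|\ \leq\ C\,|\sA|\,K_i^d\,t^{-\mu_i}\,,\qquad\text{where}\quad
    \mu_i:=\min_{\alpha\in\sA,\ \alpha_i<\beta_i}
      \frac{w\cdot(\beta-\alpha)}{\beta_i-\alpha_i}\ \geq\ \frac{d_w}{\beta_i}\,.
 \]
\end{remark}

\begin{example}
 Take $f=x_1^2+3x_1+2x_2-5$ and $w=(-1,-1)$, as in \cite[Example~11]{HS}. Here
 $\beta=(0,0)$ and $\beta_0=2$, so both zeroes diverge. That example uses $d_w=2$, but the
 linear terms force $d_w\leq 1$. Theorem~\ref{T:main} therefore shows only that $|s|^2$
 grows at least linearly in $t$. However, $\mu_0=\min\{\frac11,\frac11,\frac22\}=1$, and
 Remark~\ref{R:rate} shows that $|s|^2$ grows at least like $t^2$. This is the rate in the
 table computed in~\cite{HS}.\hfill\qed
\end{example}

\section{Conclusion}

Both algorithms of Hauenstein and Sottile are governed by Lemma~\ref{L:key}. At
$(1,\dotsc,1)$ it bounds the error of evaluation. At a witness point it gives the rate of
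convergence or divergence, and on a circle it counts the witness points inside. Like the
three theorems of~\cite{HS}, our results concern directions that expose a vertex. For
faces of positive dimension, see~\cite{Bry,BryThesis}.

\end{document}
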